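\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sn}[1]{[\![#1]\!]}
\newcommand{\hk}{\hat\kappa}
\newcommand{\cO}{\mathcal O}
\begin{document}

\title{Nucleation and Trajectories of Ghost Vortices inside an Oscillating Potential in a Bose-Einstein Condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We locate every zero of the wave function of a uniform two-dimensional condensate stirred by an oscillating impenetrable Gaussian potential, when the potential is much wider than the healing length and its speed is of order $\hbar/(m\times\text{width})$. Ghost vortex pairs are nucleated and annihilated at the center of the potential, at velocities proportional to the zeros of the Bessel function $J_0$. We obtain the first critical velocity, its dependence on the oscillation amplitude, and the trajectories of all the pairs. The result is proved from the time-dependent Gross-Pitaevskii equation.
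\end{abstract}

\section{Introduction}

Quantum turbulence is commonly produced by shaking a superfluid, and the first step toward it is the birth of a vortex pair. In an atomic Bose-Einstein condensate (BEC) this step can be studied with a moving laser beam and described by the Gross-Pitaevskii (GP) equation \cite{FPR,Raman}.

Vortices often begin as ghost vortices, which are phase singularities in a region of negligible density \cite{TKU}. Fujimoto and Tsubota \cite{FT1,FT2} found two critical velocities in simulations of an oscillating Gaussian potential. Above $v_{\rm c1}$, ghost pairs appear and disappear inside the potential. Above $v_{\rm c2}$, they escape into the condensate. They noted a strong dependence on the amplitude, and later proposed from simulations an expression for the critical velocity of vortex nucleation \cite{FT3}. Ghost pairs also occur for uniform motion \cite{KK,RA}. Kwak, Jung and Shin saw a second pair form at the center of the obstacle \cite{Kwak}, and Geracitano, Viola and Citro recently computed the speed at which a pair appears in a steady flow \cite{GVC}.

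These findings are numerical, and we know of no formula for the ghost threshold or the ghost positions. Rigorous work treats steady flow outside a rigid obstacle \cite{LW}, reconnection from specially chosen initial data \cite{EP}, and adiabatic following in norm \cite{BS}. Estimates in norm do not locate ghost vortices, because the wave function around them is exponentially small.

In this paper we control the wave function pointwise, relative to this exponentially small background. We prove that there is an infinite sequence of ghost thresholds, of which $v_{\rm c1}$ is the first, and we determine the motion of every pair. The result covers frequencies up to the inverse of the time that sound takes to cross the potential.

\section{Formulation}

We consider a two-dimensional BEC of density $n_0$ and sound speed $c_s=\sqrt{gn_0/m}$, with no trap. It is stirred by a Gaussian potential of radius $d$ and height $V_0gn_0$, where $V_0>1$. Measuring length, time and $\psi$ in units of $d$, $md^2/\hbar$ and $\sqrt{n_0}$, we have
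\begin{equation}\label{gp}
i\psi_t=-\tfrac12\Delta\psi+\delta^{-2}\bigl(V(r)+|\psi|^2-1\bigr)\psi,\qquad V(r)=V_0e^{-r^2}.
\end{equation}
Here $(r,\theta)$ are polar coordinates about the center $(x_0(t),0)$ of the potential, and $\delta=\hbar/(mc_sd)$ is the small parameter. The Thomas-Fermi density $\rho=(1-V)_+$ vanishes for $r\le R=\sqrt{\ln V_0}$. The ground state $\eta(r)\in(0,1]$ is the radial minimizer of
\begin{equation}\label{en}
\int\tfrac12|\nabla\eta|^2+\tfrac12\delta^{-2}\bigl[(\eta^2-\rho)^2+2(V-1)_+\eta^2\bigr].
\end{equation}

The motion is switched on from $x_0(-\infty)=0$ with velocity
\[
v(t)=\dot x_0=v_{\rm p}\,\chi(\omega t)\cos\omega t=\sum_s v_se^{st},\qquad s=\omega(p\gamma\pm i),\quad p\ge1 .
\]
Here $\gamma>0$, and $\chi(\omega t)$ is a real entire function of $e^{\gamma\omega t}$ with no constant term. The choice $\chi=e^{\gamma\omega t}$ is a slow ramp. The choice $\chi=1-\exp(-e^{\gamma\omega t})$ settles to a sinusoidal motion of amplitude $\epsilon=v_{\rm p}/\omega$.

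The answer is expressed through two linear objects. The first is the sound field. For $\mathrm{Re}\,k>0$, let $\phi_k$ be the solution of
\begin{equation}\label{ac}
(r\rho\phi_k')'-\rho\phi_k/r-k^2r\phi_k=r\rho'\qquad(r>R)
\end{equation}
that is bounded at $R$ and decays at infinity. Put $S=\sum_sv_s\phi_{\delta s}(r)\cos\theta\,e^{st}$. The second describes tunneling. For $r\le R$, let
\[
\kappa=\sqrt{2(V-1)},\qquad \kappa_0=\kappa(0),\qquad \tau(r)=\int_0^r\frac{dr'}{\kappa(r')} .
\]
Then $\delta\tau(r)$ is the B\"uttiker-Landauer traversal time \cite{BL} from radius $r$ to the center. We define
\begin{equation}\label{ell}
\begin{aligned}
\ell(k)&=\int_0^R\cos(k\tau(r))\,dr-\phi_k(R)\cos(k\tau(R)),\\
a(t)&=\sum_sv_s\,\ell(\delta s)\,e^{st}.
\end{aligned}
\end{equation}
We define $\tilde\ell$ and $\tilde a$ in the same way with $\sin$ in place of $\cos$. Both $a$ and $\tilde a$ are real.

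\section{Analytical results}

Let $j_1=2.405$, $j_2=5.520,\dots$ be the positive zeros of $J_0$. Near the center we use the coordinates $(\hat x,\hat y)=\kappa_0(x-x_0,\,y)/\delta$.

\begin{theorem}
Fix $V_0$, $\gamma$, $\chi$ and positive numbers $v_*,\omega_0,\Omega_0,t_*$. There is a constant $C$ such that, with $e_\delta=\delta^{1/3}|\ln\delta|^C$, the following holds for all small $\delta$, all $0<v_{\rm p}\le v_*$ and all $\omega_0\le\omega\le\Omega_0/\delta$.

{\rm(a)} On $\omega t\le t_*$, Eq.~\eqref{gp} has exactly one solution such that $\psi-\eta$ is continuous in $H^2$ and is $O(e^{\gamma\omega t})$ in $H^2$ as $t\to-\infty$.

{\rm(b)} For $r\ge R$ we have $|\psi/\eta(r)-e^{iS}|\le e_\delta$. On bounded sets of $(\hat x,\hat y)$,
\begin{equation}\label{core}
\frac{\psi}{\eta(0)}=\Phi+O(e_\delta),\qquad
\Phi=J_0\Bigl(\sqrt{\bigl(a+i(\hat x+\tilde a)\bigr)^2-\hat y^2}\Bigr).
\end{equation}

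{\rm(c)} For each $\nu\ge1$ there are real functions $\xi_\nu(t)$ and $\beta_\nu(t)$, defined when $a(t)^2>j_\nu^2-\frac12$, with
\[
\xi_\nu=-\tilde a+O(e_\delta),\qquad \beta_\nu=a^2-j_\nu^2+O(e_\delta)
\]
in $C^1$ with respect to $\omega t$. The zeros of $\psi(\cdot,t)$ in the whole plane are exactly the points
\[
\hat x=\xi_\nu(t),\qquad \hat y=\pm\sqrt{\beta_\nu(t)}\qquad\text{with }\beta_\nu(t)\ge0 .
\]
When $\beta_\nu>0$, they are simple zeros with winding number $\mathrm{sign}(a\hat y)$.
\end{theorem}

The first of the five parts below draws the physical consequences. The other four prove the theorem.

\subsection*{Nucleation of ghost pairs}

By (c), the $\nu$th pair is born on the axis when $|a|$ rises through $j_\nu$. It opens perpendicular to the motion, and is annihilated when $|a|$ falls back through $j_\nu$.

\emph{Critical velocities.} Take the ramp $\chi=e^{\gamma\omega t}$ and fix $\Omega=\delta\omega$. Then
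\[
a=v_{\rm p}e^{\gamma\omega t}\,\mathrm{Re}\,[\ell(k)e^{i\omega t}],\qquad k=\Omega(\gamma+i),
\]
and $|a|$ touches its envelope once every half period. As $\delta\to0$, the $\nu$th pair therefore first appears when the velocity amplitude lies between $j_\nu/|\ell(k)|$ and $e^{\pi\gamma}j_\nu/|\ell(k)|$. We show next that $\ell$ is continuous on $\mathrm{Re}\,k\ge0$. Letting $\gamma\to0$ and restoring units, we obtain, whenever $\ell(i\Omega)\ne0$,
\begin{equation}\label{vc}
\boxed{\;v^{(\nu)}=\frac{j_\nu\,\hbar}{m\,d\,|\ell(i\Omega)|},\qquad \Omega=\frac{\omega d}{c_s},\qquad v_{\rm c1}=v^{(1)} .\;}
\end{equation}

To prove continuity, let $G_k$ solve the homogeneous form of \eqref{ac} and be asymptotic to $kK_1(kr)$, or to $1/r$ if $k=0$. Since $\rho-1$ has Gaussian decay, the Volterra equation from infinity gives $G_k$ continuously on $\mathrm{Re}\,k\ge0$.

At $r=R$ one homogeneous solution is regular and the others are logarithmic. The function $G_k$ is not the regular one. For $\mathrm{Re}\,k>0$ this is the uniqueness in Lemma~\ref{sound} below. For imaginary $k\neq0$, the conserved quantity $\mathrm{Im}(r\rho G_k'\bar G_k)$ is nonzero. For $k=0$, the regular solution grows. Hence $\mathcal J_k=-\lim_{r\to R}r\rho G_k'\ne0$, and Green's identity gives the continuous expression
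\begin{equation}\label{green}
\phi_k(R)=-\mathcal J_k^{-1}\int_R^\infty r\rho'G_k\,dr .
\end{equation}

\emph{Slow oscillation.} If $\delta\omega\to0$, then $a=\ell_0v(t)+o(1)$ and $\tilde a=o(1)$, where $\ell_0=\ell(0)$. This includes amplitudes that are any fixed multiple of $d$. In physical units the pairs sit at
\[
y=\pm\frac{\hbar}{\sqrt{2m(V_0-1)gn_0}}\sqrt{\Bigl(\frac{m\,d\,\ell_0v(t)}{\hbar}\Bigr)^2-j_\nu^2}.
\]
In a steady oscillation with $v^{(n)}<v_{\rm p}<v^{(n+1)}$, exactly $n$ pairs are thus created and annihilated in each half period. Their impulse points along $v$. No zero leaves the center for $v_{\rm p}$ up to any fixed multiple of $v_{\rm c1}$, over any fixed number of periods. In this sense $v_{\rm c2}/v_{\rm c1}\to\infty$ as $\delta\to0$.

The length $\ell_0$ has close explicit bounds. The function $H=r-\phi_0$ is the regular solution of $(r\rho H')'=\rho H/r$, with $H(R)=\ell_0$ and $H=r+c_1/r+\cdots$ at infinity. Green's identity with $1/r$ gives
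\[
\int_R^\infty\frac{H\rho'}{r}\,dr=2 .
\]
The ratio $f=rH'/H\ge0$ vanishes at $R$ and satisfies $rf'\le1-f^2$. Hence $\ell_0\le H\le\frac12\ell_0(r/R+R/r)$. Inserting these bounds, with $E_1$ the exponential integral, gives
\begin{equation}\label{bounds}
\frac{4R}{1+R^2e^{R^2}E_1(R^2)}\le\ell_0\le\frac{2}{\sqrt\pi\,e^{R^2}\mathrm{erfc}\,R}.
\end{equation}
Both sides equal $2R+1/R+O(R^{-3})$ for large $R$.

\emph{Dependence on the amplitude.} At threshold $\Omega=v_{\rm c1}d/(\epsilon c_s)$, so \eqref{vc} relates $v_{\rm c1}$ to $\epsilon$. For small $k$, put $\varepsilon_k=\frac12k^2\ln k$. The expansion $kK_1(kr)=1/r+\varepsilon_kr+O(k^2)$ gives
\[
G_k=(1-c_1\varepsilon_k)G_0+\varepsilon_kH+O(k^2).
\]
Green's identity gives $\mathcal J_0=2/\ell_0$ and $\int_R^\infty r\rho'H\,dr=2c_1$, so $c_1>0$. Since $H$ carries no flux at $R$, \eqref{green} yields $\ell(k)=\ell_0(1+c_1\varepsilon_k+O(k^2))$. Therefore
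\[
v_{\rm c1}=\frac{j_1\hbar}{md\ell_0}\Bigl[1-\frac{c_1}{2}\,\Omega^2\ln\frac1\Omega+O(\Omega^2)\Bigr].
\]
The threshold initially falls as the amplitude is reduced from large values.

\emph{Published values.} For $V_0=60$, \eqref{bounds} gives $4.42\le\ell_0\le4.47$, so $v_{\rm c1}\approx0.54\,\hbar/md$. With the radius $d=0.6\,\mu$m of \cite{FT2} (printed as $6\,\mu$m in \cite{FT1}), this is $670\,\mu$m/s, against the reported $500\,\mu$m/s. For the obstacle of \cite{GVC} we get $0.45c_s$, against $0.39c_s$. Both simulations have $\delta\approx0.9$, so they check only the order of magnitude.

\subsection*{Ground state and sound field}

From now on we work in the frame of the potential, so that $x=r\cos\theta$. We write $\lambda=\delta^{2/3}$ for the width of the surface layer, and $\|\cdot\|$ for the $L^2$ norm. The notation $f\lesssim g$ means $f\le C|\ln\delta|^Cg$. Constants do not depend on $\delta$, $\omega$, $v_{\rm p}$ or summation indices.

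We use series
\[
f=\sum_\mu f_\mu e^{st},\qquad \mu=(p,q,n),\quad s=\omega(p\gamma+iq),\quad |q|,|n|\le p,
\]
where $f_\mu$ is a \emph{harmonic}, that is, a function of $r$ times $e^{in\theta}$. We call $p$ the order. Vector fields are expanded through their polar components. For $p\ge1$ we have $|s|\le C\,\mathrm{Re}\,s$ and $\gamma\omega_0\le|s|\le Cp/\delta$. Series of time exponentials are used in a similar spirit in \cite{DM}.

For any spatial norm, we set $\sn f=\sum_\mu e^{\sigma p}\|f_\mu\|$ in that norm. Here $\sigma>0$ is arbitrary, and constants may depend on it. Factors $e^{Cp}$ are absorbed by raising $\sigma$. Orders add under multiplication, so inequalities for products carry over to $\sn\cdot$. If $\sigma\ge\gamma t_*+1$, then $\sn f$ controls $f$ and its derivatives in $\omega t$ for $\omega t\le t_*$.

Bounds of the following type are familiar for trapped condensates \cite{IM,KS}. On $[0,R]$, let $h=\eta'/\eta$, let $h_0$ be the logarithmic derivative of $I_0(\kappa_0r/\delta)$, and let $\hk=(\kappa^2+\lambda)^{1/2}$. Note that $\hk$ is decreasing and $\hk^2$ is comparable to $R-r+\lambda$.

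\begin{lemma}\label{ground}
We have $\|\eta^2-\rho\|\lesssim\delta$ and $\|\nabla\eta\|\lesssim1$. For $r\ge R$, $c(\rho+\lambda)\le\eta^2\le C(\rho+\lambda)$. For $r'\le r\le R$, we have $0\le h\le C/\delta$ and
\begin{gather}
|h-\hk/\delta|\le C\bigl(1/r+\delta^{-1/3}/\hk\bigr),\qquad |h-h_0|\le C(r+\delta)^2/\delta,\label{h}\\
\eta(r')\le C\eta(r)\,e^{-\hk(r)(r-r')/2\delta}.\label{decay}
\end{gather}
\end{lemma}

\begin{proof}
The trial function $\sqrt\rho$, made linear on $[R,R+\lambda]$, has energy $O(|\ln\delta|)$ in \eqref{en}. This gives the two norms.

The ground state solves $\frac12\delta^2\Delta\eta=(V+\eta^2-1)\eta$. On $|r-R|\le R/2$, a large multiple of $(\lambda^2+(r-R)^2)^{1/4}$ is a supersolution. This gives the upper bound on $\eta^2$.

For the lower bound, take a point with $r\ge R+C\lambda$ and the disk of radius $\frac12\min(1,r-R)$ about it. The first Dirichlet eigenfunction of this disk is a subsolution for all heights up to $c\sqrt{\rho(r)}$, so $\eta^2\ge c\rho$ there. Harnack's inequality extends the bound to $r=R$, because $|\Delta\eta|\le C\lambda^{-2}\eta$ in the layer.

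On $[0,R]$ we have
\[
h'+h/r+h^2=\delta^{-2}(\kappa^2+2\eta^2).
\]
This gives $0\le h\le C/\delta$, and hence $\eta^2\le C\lambda$. The difference $f=h-\hk/\delta$ obeys
\[
(rf)'+(h+\hk/\delta)\,rf=O(\delta^{-1}+r\delta^{-4/3}).
\]
Integration from $0$ gives $|rf|\le C(1+r\delta^{-1/3})/\hk$, which implies the first bound in \eqref{h}. Thus $h\ge\hk/2\delta$ on $[C\delta,R-C\lambda]$, and \eqref{decay} follows.

Finally, $f=h-h_0$ obeys $f'+(1/r+h+h_0)f=O((r+\delta)^2/\delta^2)$, and $h_0\ge c/\delta$ for $r\ge\delta$. Integration gives the second bound in \eqref{h}.
\end{proof}

\begin{lemma}\label{sound}
For $\mathrm{Re}\,k>0$, Eq.~\eqref{ac} has a unique solution of finite energy, and it is bounded. It has a $C^2$ extension to $r<R$, vanishing for $r\le R/2$, such that $S_k=\phi_k\cos\theta$ satisfies, uniformly for $|k|\le C\,\mathrm{Re}\,k$,
\[
\|S_k\|_{W^{2,\infty}}+\|\nabla S_k\|_{H^1}+|k|\,\|S_k\|\le C(1+|k|)^C .
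\]
\end{lemma}

\begin{proof}
On $r>R$ the equation reads $-\mathrm{div}(\rho\nabla S_k)+k^2S_k=-\rho'\cos\theta$. Put $I=\|\sqrt\rho\,\nabla S_k\|$. Cauchy-Schwarz gives $|\phi_k|\le CI$ for $r\ge R+1$, and $|\phi_k|\le CI(1+|\ln(r-R)|)^{1/2}$ nearer to $R$. So the source is a bounded functional.

After multiplication by $\bar k$, the real part of the quadratic form is $\mathrm{Re}\,k\,(I^2+|k|^2\|S_k\|^2)$. The Lax-Milgram theorem gives a unique solution, with $I+|k|\|S_k\|\le C$.

Finite energy excludes a logarithm at $R$, so
\[
r\rho\phi_k'=\int_R^r(\rho\phi_k/r'^2+k^2\phi_k+\rho')\,r'\,dr' .
\]
Iterating this identity bounds $\phi_k$ in $C^2[R,R+1]$. Elliptic estimates cover $r\ge R+1$.
\end{proof}

Consequently $\nabla S$, $\Delta S$, $\delta S_t$, $\delta\nabla S_t$ and $\delta^2S_{tt}$ have bounded series norms in both $L^2$ and $L^\infty$. With $\bm b=\nabla S-v\bm e_x$, the definition of $S$ says that
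\begin{equation}\label{wave}
\mathrm{div}(\rho\bm b)=\delta^2S_{tt}\mathbf 1_{r>R}.
\end{equation}

\subsection*{Dynamics outside the potential}

We divide by the ground state, as in \cite{LM}. Write
\[
\psi=\eta e^{iS}(1+w),\qquad w=P+iQ,\qquad u=P+\tfrac12|w|^2 .
\]
With $A=-\frac12\eta^{-2}\mathrm{div}\,\eta^2\nabla$, Eq.~\eqref{gp} becomes
\begin{equation}\label{w}
i\bigl[w_t+\bm b\cdot\nabla w+\tfrac12D(1+w)\bigr]=Aw+(B+2\delta^{-2}\eta^2u)(1+w),
\end{equation}
where $D=\eta^{-2}\mathrm{div}(\eta^2\bm b)$ and $B=S_t+\frac12|\nabla S|^2-vS_x$. Let
\[
\cO=\{r<R+\lambda\},\qquad N(f)=\|\eta\nabla f\|+\delta\|\eta f\|,\qquad Z(f)=N(f)+\delta^{-1}\|\eta^2f\|,
\]
and $\langle f,g\rangle=\int\eta^2f\bar g$. We use the ground state identity
\begin{equation}\label{gsi}
\|\nabla(\eta f)\|^2+2\delta^{-2}\int(V+\eta^2-1)|\eta f|^2=\|\eta\nabla f\|^2 .
\end{equation}

\begin{lemma}\label{hardy}
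For a harmonic $f$ with $\eta f\in H^1$, each of
\begin{gather*}
\sup_{r\ge R}|f|,\qquad \lambda^{-1}\|\eta f\|_{L^2(\cO)},\qquad \delta^{-1/2}\|\eta f\|_{L^4(\cO)},\\
\delta^{-1/3}\sup_{R/2\le r\le R+\lambda}|\eta f|,\qquad \sup_{r\le R/2}r|\eta f|
\end{gather*}
is $\lesssim N(f)$, uniformly in $n$. Also $\|\eta f\|\lesssim\lambda Z(f)$, $\|\eta\|_{L^2(\cO)}\le C\lambda$ and $\|\eta\|_{L^4(\cO)}\le C\delta^{1/2}$.
\end{lemma}

\begin{proof}
Normalize $N(f)=1$. For $r\ge1/\delta$ we have $|f|^2\le2\int_r^\infty|ff'|\,dr'\le C$. Since $\int_R^{1/\delta}dr/(r\eta^2)\lesssim1$, Cauchy-Schwarz gives $|f|\lesssim1$ for all $r\ge R$.

Multiply $\eta f$ by a cutoff that equals $1$ on $\cO$ and $0$ for $r\ge R+2\lambda$, and call the result $G$. On $R<r<R+2\lambda$ we have $\int|G|^2\lesssim\lambda^2$ and $1-V\le C\lambda$. Hence \eqref{gsi} gives
\[
\|\nabla G\|^2+\delta^{-2}\int(V-1)_+|G|^2\lesssim1 .
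\]
The $L^2$ norm of $G$ is therefore $\lesssim\lambda$ on $r<R-\lambda$, and $\lesssim\delta$ on $r<R/2$. On $[R-\lambda,R]$, integration from $R$ gives $|G|\lesssim\lambda^{1/2}$. So $\|G\|\lesssim\lambda$.

For $r\ge R/2$ we get $|G|^2\le C\|G\|\|\nabla G\|\lesssim\lambda$. This gives the $L^4$ bound there, and Ladyzhenskaya's inequality gives it on $r<R/2$. Integrating inward from $R/2$ gives $|G|\lesssim1/r$.

The bound by $Z(f)$ uses $\eta^2\ge c\lambda$ outside $\cO$. The bounds on $\eta$ follow from Lemma~\ref{ground}.
\end{proof}

\begin{lemma}\label{linear}
Let $s$ have order $p\ge1$. Suppose that $|\langle F_1,g\rangle|\le f_1Z(g)$ and $|\langle F_2,g\rangle|\le f_2N(g)$ for all harmonics $g$ of index $n$. Then
\[
(A+2\delta^{-2}\eta^2)z+sQ=F_1,\qquad AQ-sz=F_2
\]
has a unique solution of index $n$ with $\eta z,\eta Q\in H^1$, and $Z(z)+N(Q)\lesssim f_1+f_2$.
\end{lemma}

\begin{proof}
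Put $\mathcal E^2=\frac12\|\eta\nabla z\|^2+2\delta^{-2}\|\eta^2z\|^2+\frac12\|\eta\nabla Q\|^2$. Test the two equations with $z$ and $Q$, add them, multiply by $\bar s$ and take the real part. The coupling terms cancel, so
\[
\mathcal E^2\le C\bigl(f_1Z(z)+f_2N(Q)\bigr).
\]
Lemma~\ref{hardy} gives $Z(z)\lesssim\mathcal E$. Testing the first equation with $Q$ gives
\[
|s|\,\|\eta Q\|^2\le C(\mathcal E+f_1)(\mathcal E+\delta^{-1}\|\eta Q\|),
\]
so $N(Q)\le C(\mathcal E+f_1)$. The estimate follows. The adjoint system has the same form, with $\bar s$ and $-Q$, so the system is also solvable.
\end{proof}

We solve \eqref{w} by a series $w$ that starts at order $1$. At each order $(P_\mu,Q_\mu)$ obeys the system of Lemma~\ref{linear}, with a source fixed by lower orders. This determines $\eta w_\mu\in H^2$ uniquely, and the series is even in $y$.

To prove convergence we must remove the large term $\delta^{-2}\eta^2Q^2$. We use a localized form of the quadratic change of variable in \cite{GNT}. Let $\zeta(r)$ rise smoothly from $0$ at $R+\lambda/2$ to $1$ at $R+\lambda$, and put
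\[
u_0=-\frac{\zeta\delta^2S_t}{2\rho},\qquad z=P+\tfrac12\zeta|w|^2-u_0,\qquad \Theta=B+2\delta^{-2}\eta^2u_0 .
\]
Equation \eqref{w} implies the continuity equation
\[
u_t=AQ-\tfrac12D-\eta^{-2}\mathrm{div}(\eta^2\bm J),\qquad \bm J=\bm bu+\tfrac12(P\nabla Q-Q\nabla P).
\]
We combine it with the real and imaginary parts of \eqref{w}, using $z=(1-\zeta)P+\zeta u-u_0$. The coefficients of $(z,Q)$ then solve the system of Lemma~\ref{linear}, with
\begin{align*}
F_1={}&A\bigl(\tfrac12\zeta|w|^2-u_0\bigr)-\bm b\cdot\nabla Q-\tfrac12DQ-\Theta(1+P)\\
&-\delta^{-2}\eta^2\bigl[2zP+(1-\zeta)|w|^2(1+P)\bigr],\\
F_2={}&\bigl(\tfrac12D+\partial_tu_0\bigr)+\zeta\eta^{-2}\mathrm{div}(\eta^2\bm J)\\
&+(1-\zeta)\bigl[\bm b\cdot\nabla P+\tfrac12DP-BQ-2\delta^{-2}\eta^2uQ\bigr].
\end{align*}

Lemmas \ref{ground}--\ref{hardy} give four facts, in the series norms.
\begin{itemize}
\item $N(\zeta f)\lesssim N(f)$ and $N(\zeta fg)\lesssim N(f)N(g)$.
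\item $N(u_0)\lesssim\delta^{1/3}$ and $\|\eta u_0\|\lesssim\lambda$. The main contribution to $N(u_0)^2$ is $\delta^2\int_{\lambda/2}^1l^{-3}dl$, where $l=r-R$.
\item $|B|+|\Theta|\le C/\delta$ on $\cO$. Outside $\cO$ we have $\Theta=S_t(\rho-\eta^2)/\rho+\frac12|\nabla S|^2-vS_x$, whose $L^2$ norm is $\lesssim1/\lambda$.
\item By \eqref{wave}, $\eta^2D=\mathrm{div}\,\bm e+\delta^2S_{tt}\mathbf 1_{r>R}$ with $\bm e=(\eta^2-\rho)\bm b$. Here $|\bm e|\le C\eta^2$ and $\|\bm e/\eta\|\lesssim\lambda$. Splitting at $\partial\cO$ gives $\int|\bm e||\nabla(f\bar g)|\lesssim\lambda N(f)N(g)$.
\end{itemize}

Let $M_p$ be the part of $\sn z_Z+\sn P_N+\sn Q_N$ of order at most $p$, and put $M=M_{p-1}$. Up to order $p$, the sources contain the unknowns only up to order $p-1$. We list their contributions to the weighted sum of $f_1+f_2$, up to logarithms.
\begin{enumerate}
\item The terms with $A$ contribute $\delta^{1/3}+M^2$.
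\item The terms $\bm b\cdot\nabla Q$ and $(1-\zeta)\bm b\cdot\nabla P$ contribute $\lambda M$.
\item In $DQ$ and $(1-\zeta)DP$, the part with $\bm e$ contributes $\lambda M$. The rest of $DQ$, tested with $g$, is at most $C\sup_{r\ge R}|Q|\,\|\delta^2S_{tt}\|\,\lambda^{-1}\|\eta^2g\|$, and contributes $\delta^{1/3}M$. The rest of $(1-\zeta)DP$ lives on a ring of area $O(\lambda)$, and contributes $\lambda M$.
\item The terms $\Theta(1+P)$ and $(1-\zeta)BQ$ contribute $\lambda^2\delta^{-1}(1+M)$ on $\cO$ and $\delta\lambda^{-1}(1+M)$ outside. Both equal $\delta^{1/3}(1+M)$.
\item On $\cO$, a tested term with $\delta^{-2}\eta^2$ is $\delta^{-2}$ times a product of four factors, each being $\eta$ or $\eta$ times a harmonic. The $L^4$ bounds give $M^2+M^3$. Outside $\cO$ only $zP$ remains, and it is at most $C\sup|P|\,Z(z)Z(g)$.
\item We have $\eta^2(D+2\partial_tu_0)=\mathrm{div}\,\bm e+\delta^2S_{tt}(1-\zeta\eta^2/\rho)\mathbf 1_{r>R}$. The last term has $L^1$ norm $\lesssim\lambda+\lambda^{-1}\|\eta^2-\rho\|$. So this source contributes $\delta^{1/3}$.
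\item The term with $\bm J$ is at most $\|\eta\bm J\|_{L^2(r>R)}\|\eta\nabla(\zeta g)\|$. Since $u=z+u_0+\frac12(1-\zeta)|w|^2$, it contributes $\lambda(1+M)+M^2$.
\end{enumerate}
Recovering $P$ from $z$ costs another $\delta^{1/3}+M^2$. Altogether,
\[
M_p\lesssim\delta^{1/3}(1+M_{p-1})+M_{p-1}^2+M_{p-1}^3,\qquad M_0=0 .
\]
If $M_{p-1}\le\delta^{1/4}$ and $\delta$ is small, then $M_p\lesssim\delta^{1/3}$, and so $M_p\le\delta^{1/4}$. By induction,
\begin{equation}\label{out}
\sn w_N\lesssim\delta^{1/3}\qquad\text{for every fixed }\sigma .
\end{equation}

Put $W=\eta w$. By \eqref{gsi}, $\sn W_{H^1}\le\delta^{-C}$. Solving \eqref{w} for $\Delta W$ and using $H^1\subset L^4\cap L^6$ gives $\sn W_{H^2}\le\delta^{-C}$. So the series converges to a solution as described in (a). Lemma~\ref{hardy} and \eqref{out} give the first claim of (b).

For uniqueness, fix $\delta$ and return to the laboratory frame. The equation linearized at $\eta$ conserves the quadratic energy $\mathcal E^2$. This energy bounds the real part of the perturbation in $H^1$. The imaginary part then grows at most linearly in $H^{-1}$, and hence in $H^1$ by \eqref{gsi} and interpolation. So the linearized flow has norm at most $C(1+|t|)$ on $H^1$.

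The difference $f$ of two solutions as in (a) obeys this linear equation, with a forcing bounded by $Ce^{\gamma\omega t}\|f\|_{H^1}$. Duhamel's formula from $-\infty$ shows that $m(t)=\sup_{t'\le t}e^{-\gamma\omega t'}\|f(t')\|_{H^1}$ satisfies $m\le Ce^{\gamma\omega t}m$. Thus $f=0$ at early times, and afterwards by Gronwall's inequality. This proves (a).

\subsection*{Dynamics inside the potential}

On $r\le R$, put $U=e^{-ivx}\psi/\eta=e^{i(S-vx)}(1+w)$. It satisfies
\begin{equation}\label{U}
iU_t=AU+\bigl(v_tx-\tfrac12v^2+\mathcal V\bigr)U,\qquad \mathcal V=\delta^{-2}\eta\,\mathrm{Re}\,[W(2+\bar w)].
\end{equation}
We compare $U$ with an explicit function $U^0$.

\emph{Approximate solution.} The operator $A$ contains the strong drift $-h\partial_r$, which carries the phase inward from the surface. Let $E=e^{-i\alpha\cos\theta}$, where $\alpha=\sum_sv_s\alpha_s(r)e^{st}$ and, with $k=\delta s$,
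\[
\hk\alpha_s'+ik\alpha_s=ikr,\qquad \alpha_s(R)=R-\phi_k(R).
\]
Then $iE_t+(\hk/\delta)E_r=v_txE$, and $E=e^{i(S-vx)}$ at $r=R$. The series $E$, $\hk E_r$ and $\hk^3E_{rr}$ are bounded in $L^\infty$. We solve for $\alpha_s$ and use $\int_0^R(1/\kappa-1/\hk)\,dr=O(\delta^{1/3})$. This gives
\begin{equation}\label{alpha}
\alpha(0,t)=a+i\tilde a+O(\delta^{1/3}).
\end{equation}

Let $\Pi$ multiply the $n$th harmonic by $\pi_n=I_n(\hat r)/I_0(\hat r)$, where $\hat r=\kappa_0r/\delta$. Let $\Pi'$ multiply it by $\partial_r\pi_n$. The number $\pi_n$ is the mean of $\cos n\vartheta$ under the probability density proportional to $e^{\hat r\cos\vartheta}$ on $[-\pi,\pi]$. Its $\hat r$ derivative is the covariance of $\cos n\vartheta$ and $\cos\vartheta$. The second and fourth moments of $\vartheta$ are $O((1+\hat r)^{-1})$ and $O((1+\hat r)^{-2})$. Hence
\begin{equation}\label{pi}
0\le1-\pi_n\le\frac{Cn^2\delta}{r+\delta},\qquad |\partial_r\pi_n|\le\frac{Cn^2\delta}{(r+\delta)^2}.
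\end{equation}

We take $U^0=\Pi E$. Since $\pi_n''+(1/r+2h_0)\pi_n'=n^2\pi_n/r^2$, the residual $\mathcal R=iU^0_t-AU^0-(v_tx-\frac12v^2)U^0$ equals
\begin{align*}
\mathcal R={}&(h-h_0)\Pi'E+\Pi'E_r+[\Pi,v_tx]E+\tfrac12v^2\Pi E\\
&+\Pi\Bigl[\tfrac12E_{rr}+\Bigl(h-\frac{\hk}{\delta}+\frac1{2r}\Bigr)E_r\Bigr].
\end{align*}
By \eqref{h}, \eqref{pi} and $\sn{v_t}\le C/\delta$, we have
\[
\sn{\mathcal R/\varpi}_{L^\infty}\le C,\qquad \varpi=\frac1r+\frac{\delta^{-1/3}}{\hk^2}.
\]
Next, \eqref{decay} gives $\eta\le C\delta/\hk^2$, and $\eta\le Ce^{-c/\lambda}$ for $r\le R/2$. With Lemma~\ref{hardy} and \eqref{out}, this gives
\begin{equation}\label{V}
\sn{\delta^{-2}\eta W/\varpi}_{L^\infty}\lesssim1 .
\end{equation}
The error $Y=U-U^0$ starts at order $1$ and satisfies
\begin{equation}\label{Y}
(A-is)Y_\mu=\bigl[\mathcal R-\mathcal VU-(v_tx-\tfrac12v^2)Y\bigr]_\mu .
\end{equation}

\emph{Barriers.} Let $T_0$ and $T_1$ be the radial solutions of $AT_0=1/\delta$ and $AT_1=\varpi$ that are bounded at $0$ and vanish at $R$. For either source $f$, the product $rf$ is increasing. So \eqref{decay} gives
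\[
0\le-T'=\frac{2}{r\eta^2}\int_0^r\eta^2f\,r'\,dr'\le Cf\min(r,\delta/\hk).
\]
Hence $0\le T_0\le C_0$ and $0\le T_1\le C\delta^{1/3}$.

Choose $K$ so that $|s|\le Kp/4\delta$. Put
\[
\Lambda_p=Kp+K',\qquad \mathcal B_p=e^{\Lambda_pT_0},\qquad R_p=R-C_1\delta\Lambda_p,
\]
with $K'$ to be chosen. For $r\le R_p$ we have $\hk^2\ge cC_1\delta\Lambda_p$. If $C_1$ is large, then $\Lambda_pT_0'^2\le1/2\delta$ and $\Lambda_pT_0'T_1'\le\varpi/2$ there. The product rule gives
\begin{equation}\label{bar}
(A-|s|)\mathcal B_p\ge\frac{\Lambda_p}{2\delta}\mathcal B_p,\qquad (A-|s|)(T_1\mathcal B_p)\ge\frac{\varpi}{2}\mathcal B_p\qquad(r\le R_p).
\end{equation}
The constants $K$, $C_0$ and $C_1$ do not depend on $\sigma$. We first treat the orders $p\le p_*=c/\delta$, for which $R_p\ge R/2$.

\emph{The collar.} Let $c_\mu=\sup_{R_p\le r\le R}|Y_\mu|$, and write
\[
Y=\bigl(e^{i(S-vx)}-\Pi E\bigr)+e^{i(S-vx)}w .
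\]
The first bracket is $O(\delta)$ at $R$, and varies by $O((\delta\Lambda_p)^{1/2})$ across the collar. In the second term, $h\le C/\delta$ and Lemma~\ref{hardy} give $|w_{\mu'}|\lesssim e^{C\Lambda_p}N(w_{\mu'})$ on the collar. Using \eqref{out} with a larger $\sigma$, we obtain
\[
\sum_{p\le p_*}e^{\sigma p}c_\mu\lesssim\delta^{1/3}.
\]

\emph{The disk.} Let $y_\mu=\sup_{r\le R}|Y_\mu|/\mathcal B_p$. Suppose that the right side of \eqref{Y} is at most $(c_\mu'/\delta+c_\mu''\varpi)\mathcal B_p$ in modulus. By Kato's inequality, $(A-|s|)|Y_\mu|$ has the same upper bound. The maximum principle applies on $r\le R_p$, because $\mathcal B_p$ is a positive strict supersolution. By \eqref{bar},
\[
y_\mu\le c_\mu+2c_\mu'/K'+C\delta^{1/3}c_\mu'' .
\]

Let $\mathcal Y_p$ be the sum of $e^{\sigma p'}y_\mu$ over the orders $p'\le p$. We put the last term of \eqref{Y} into $c'$. Its weighted sum up to order $p$ is at most $C_\sigma\mathcal Y_{p-1}$, where $C_\sigma$ does not depend on $K'$. We choose $K'=4C_\sigma$.

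We put the other two terms into $c''$. We use \eqref{V}, the relation $w=e^{-i(S-vx)}(U^0+Y)-1$, and the inequality $\mathcal B_{p'}\mathcal B_{p''}\le e^{K'C_0}\mathcal B_{p'+p''}$. They show that the weighted sum of $c''$ is $\lesssim(1+\mathcal Y_{p-1})^2$. Thus
\[
\mathcal Y_p\le\tfrac12\mathcal Y_{p-1}+C|\ln\delta|^C\delta^{1/3}(1+\mathcal Y_{p-1})^2 ,
\]
and induction gives $\mathcal Y_p\lesssim\delta^{1/3}$ for $p\le p_*$. Removing the weights $\mathcal B_p$ lowers $\sigma$ by $KC_0$, which is harmless.

\emph{High orders.} For $p>p_*$ we use only $\eta^{-1}\le e^{C/\delta}$ and $\sn W_{H^2}\le\delta^{-C}$. Applying the latter with $\sigma+\sigma'$ in place of $\sigma$ gains a factor $e^{-\sigma'c/\delta}$. For large $\sigma'$, the tails of $U$ and $U^0$ are therefore $O(\delta)$. We have proved
\begin{equation}\label{in}
\sn{U-U^0}_{L^\infty(r\le R)}\lesssim\delta^{1/3}.
\end{equation}

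\subsection*{Trajectories of the ghost vortices}

We already know that $\psi\ne0$ for $r\ge R$. Inside, $|E|$ is bounded below, while \eqref{pi} and \eqref{in} give $|U-E|\le e_\delta+C/(1+\hat r)$. So all zeros lie in a fixed disk $\hat r\le\hat r_0$.

For bounded $\hat r$, \eqref{h} gives $\eta/\eta(0)=I_0(\hat r)(1+O(\delta^2))$. By \eqref{alpha} and \eqref{in}, the function $\hat\psi=\eta U/\eta(0)$ equals, up to $O(e_\delta)$,
\[
\frac1{2\pi}\int_0^{2\pi}e^{\hat x\cos\vartheta+\hat y\sin\vartheta-i(a+i\tilde a)\cos\vartheta}\,d\vartheta=\Phi .
\]
This is the evanescent analogue of a beam with a complex source point \cite{Des}. Since $vx=O(\delta)$ here, \eqref{core} follows, and (b) is proved.

The estimate also holds for derivatives in $\omega t$. Moreover $(\hat\Delta-1)\Phi=0$, while \eqref{U} gives
\[
(\hat\Delta-1)\hat\psi=\frac{2\delta^2}{\kappa_0^2}\Bigl[-i\partial_t+\delta^{-2}(V-V_0+|\psi|^2)+v_tx-\tfrac12v^2\Bigr]\hat\psi=O(\delta).
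\]
By interior elliptic estimates, $\hat\psi-\Phi=O(e_\delta)$ with any fixed number of derivatives in $(\hat x,\hat y,\omega t)$.

This difference is even in $\hat y$. It is therefore a function of $(\hat x,\beta,\omega t)$, where $\beta=\hat y^2$, with $C^2$ norm $O(e_\delta)$ \cite{Wh}. We extend it to $\beta\ge-1$ with the same bound.

The entire function $J_0(\sqrt{\,\cdot\,})$ has only the simple zeros $j_\nu^2$. So $\Phi$ vanishes exactly when
\[
\bigl(a+i(\hat x+\tilde a)\bigr)^2-\beta=j_\nu^2 .
\]
For $\beta\ge-1$ this forces $\hat x=-\tilde a$ and $\beta=a^2-j_\nu^2$. In particular $a^2\ge j_1^2-1$. The Jacobian of the left side with respect to $(\hat x,\beta)$ is $2a$ at these points, so the zeros are uniformly nondegenerate.

By the implicit function theorem, each zero with $\beta>-\frac12$ persists as a unique zero $(\xi_\nu,\beta_\nu)$ of $\hat\psi$, with the stated $C^1$ bounds. By compactness, $|\Phi|$ is bounded below away from its zeros, so $\hat\psi$ has no other zeros with $\beta\ge0$. The physical zeros are those with $\beta_\nu\ge0$. In the variables $(\hat x,\hat y)$ the Jacobian has the sign of $a\hat y$, which is the winding number. This proves (c) and completes the proof of the theorem. \hfill$\square$

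\section{Conclusion}

We have determined all the vortices created by a wide oscillating Gaussian potential moving at speeds of order $\hbar/md$, and there are three findings. First, $v_{\rm c1}$ is the lowest member of the sequence \eqref{vc}. For slow oscillation the second pair appears at $j_2/j_1\approx2.30$ times $v_{\rm c1}$, whatever the height of the potential. Second, the repeated nucleation and annihilation seen in \cite{FT1} follows from the GP equation. The pairs move on explicit trajectories, within a few penetration lengths of the center. Third, the amplitude enters $v_{\rm c1}$ through the sound field and the tunneling time, and its effect disappears when $\omega d\ll c_s$.

The theorem assumes small $\delta$, no trap and a smooth start. The simulations of \cite{FT1} meet none of these conditions, so the amplitude dependence seen there may have further causes. We have not determined $v_{\rm c2}$ or the dynamics of the solitons that appear above it.

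\end{document}
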